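\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Minimal model program by Castelnuovo's method]
{Minimal model program for excellent surfaces by Castelnuovo's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's minimal model program for log canonical
and $\Q$-factorial surfaces over excellent schemes. It is the same in all
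characteristics and uses no cone theorem, base point free theorem or
vanishing theorem of Kawamata--Viehweg type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Castelnuovo contracted a $(-1)$-curve $C$ by adding a multiple of $C$ to a
very ample divisor and lifting a section from $C$. Artin and Lipman extended
this method to configurations of curves on regular surfaces (\cite{Art62},
\cite{Lip69}). For singular surfaces with boundary over an algebraically
closed field, the minimal model program is due to Koll\'ar--Kov\'acs, Fujino
and Tanaka (\cite{KK}, \cite{Fuj12}, \cite{Tan14}). Tanaka then obtained it
over excellent schemes by adapting the techniques of higher dimensional
geometry (\cite{Tan18}).

In this paper we show that Castelnuovo's method and the Riemann--Roch
theorem suffice for this last result, \cite[Theorem 1.1]{Tan18}, which reads
as follows.

\begin{thm}[Theorem~\ref{t-qf}, Theorem~\ref{t-lc}]\label{t-main}
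Fix a finite-dimensional scheme $B$ that is regular, excellent and separated.
Let $X$ and $S$ be quasi-projective $B$-schemes, with $X$ integral, normal
and two-dimensional, and let $\pi:X\to S$ be a projective $B$-morphism.
Suppose that an effective $\R$-divisor $\Delta$ on $X$ satisfies one of the
following.
\begin{enumerate}
\item[(LC)] The pair $(X,\Delta)$ is log canonical.
\item[(QF)] $X$ is $\Q$-factorial and no coefficient of $\Delta$ exceeds one.
\end{enumerate}
Then there are projective birational $S$-morphisms
$$X=X_0\xrightarrow{\varphi_0}X_1\xrightarrow{\varphi_1}\cdots
\xrightarrow{\varphi_{r-1}}X_r$$
with the following properties, where $\Delta_i$ is the push-forward of
$\Delta$ to $X_i$.
\begin{enumerate}
\item Every $X_i$ is integral, normal, two-dimensional and projective over $S$.
\item Every $(X_i,\Delta_i)$ satisfies whichever of {\rm (LC)} and {\rm (QF)}
was assumed.
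\item Every $\varphi_i$ contracts exactly one curve, $K_{X_i/B}+\Delta_i$ is
negative on this curve, and $\rho(X_{i+1}/S)=\rho(X_i/S)-1$.
\item Either
\begin{enumerate}
\item $K_{X_r/B}+\Delta_r$ is nef over $S$, or
\item $(X_r,\Delta_r)$ has a Mori fibre space over $S$, that is, a projective
$S$-morphism $g:X_r\to Z$ with $Z$ projective over $S$, $g_*\MO_{X_r}=\MO_Z$,
$\dim Z<2$ and $\rho(Z/S)=\rho(X_r/S)-1$, for which $-(K_{X_r/B}+\Delta_r)$
is $g$-ample.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
We use the word \emph{projective} in Grothendieck's sense: proper, with a
relatively ample invertible sheaf. The definition in \cite{Tan18} is phrased
through embeddings into $\mathbb P^n_S$. This makes no difference when $S$
has an ample invertible sheaf, for instance when $B$ is quasi-projective over
an affine scheme. For other $S$, we read both the hypothesis and the
conclusion in Grothendieck's sense. This is also the projectivity supplied by
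the construction in \cite{Tan18}, which takes Stein factorisations of
relatively free linear systems.
\end{rem}

\subsection{Proof of Theorem~\ref{t-main}}

We do not look for extremal rays. We only ask whether some curve $C$ in a
fibre of $\pi$ satisfies
$$C^2<0\quad\text{and}\quad (K_{X/B}+\Delta)\cdot C<0.$$

If so, we contract it. The main tool is Proposition~\ref{p-lift}, a version
of Castelnuovo's lifting argument for Weil divisors. It works on the singular
surface itself, so the non-rational singularities allowed by (QF) need no
attention. It is used three times: to construct the contraction, to descend
divisors along it, and, on the minimal resolution, to show that a log
canonical surface is $\Q$-factorial along $C$. By the third application, the
same contraction theorem serves for (LC) and (QF).

If there is no such curve and $K_{X/B}+\Delta$ is not nef over $S$, we
construct a Mori fibre space (Theorem~\ref{t-mfs}). The essential case is
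that of a surface over a field with Picard number at least two. There the
absence of $C$ means that divisors beyond the nef threshold have no sections.
The Riemann--Roch inequality then shows that the threshold is rational,
produces a pencil, and forces the Picard number to be two.

Apart from general facts on projective morphisms, the inputs are minimal
resolutions, negative definiteness of exceptional curves, duality,
Riemann--Roch and finiteness of the Picard number. They are stated in
Section~\ref{s-prelim}. We never extend a ground field or distinguish between
characteristics.

\subsection{Related results}

The only earlier proof known to us in this generality is that of
\cite{Tan18}. It imports the cone theorem over fields, proves two vanishing
theorems, one of them through $F$-singularities, and deduces a base point
free theorem by the X-method. For (LC) it shows in addition, by dlt blowups
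and adjunction, that numerically log canonical pairs are log canonical. These
results have independent interest, and we neither use nor recover them.

Over algebraically closed fields, Fujino \cite{Fuj21} treats (LC) and (QF)
together, again through the base point free theorem. In characteristic zero,
Fujino and Moriyama \cite{FM25} reduce the vanishing theorems needed in
\cite{Fuj12} to that of Kawamata--Viehweg. In positive characteristic one can
contract by Keel's theorem instead (\cite{FT12}, \cite{Tan14}, \cite{BCZ18}).

The ideas we combine have the following sources.
\begin{enumerate}
\item[(i)] The divisor $H+aC$ in Theorem~\ref{t-contr} is Castelnuovo's
(cf.~\cite[Ch.~V, Theorem 5.7]{Har77}). On regular surfaces,
Definition~\ref{d-adm} and Corollary~\ref{c-descent} belong to the theory of
rational singularities of Artin and Lipman. Removing one well-chosen
component of a cycle at a time is a standard device, found also in
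\cite[Theorem 10.4]{Kol13} and \cite[Proposition 3.2]{Tan18}.
\item[(ii)] Sakai \cite{Sak85} organised the birational geometry of normal
complex surfaces around negative curves and Mumford's intersection numbers.
Alexeev \cite[Section 10]{Ale94} contracts curves on log surfaces over
algebraically closed fields by applying Artin's criterion on a resolution.
Over any field, Schr\"oer \cite[Section 5]{Sch00} contracts a curve with
$C^2<0$ and $K_X\cdot C\leq 0$ under a numerical $\Q$-factoriality assumption.
\item[(iii)] Proposition~\ref{p-lc} is a version for excellent surfaces of a
result of Fujino \cite[Theorem 4.1]{Fuj16}, who also pointed out its use in
the log canonical program.
\item[(iv)] Proving rationality of the nef threshold by Riemann--Roch is well
known for smooth surfaces; see Reid \cite[Chapter D]{Rei97}. The proof of
Theorem~\ref{t-mfs} adapts that argument.
\end{enumerate}

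\section{Preliminaries}\label{s-prelim}

\subsection{Notation}\label{ss-notation}

We fix $B$ as in Theorem~\ref{t-main}. All schemes are Noetherian and
quasi-projective over $B$, and all morphisms are $B$-morphisms.

\begin{itemize}
\item A \emph{surface} is an integral normal scheme $X$ of dimension two. We
write $K_X$ for $K_{X/B}$ and $\omega_X=\MO_X(K_X)$. For these and for log
canonical pairs, see \cite[Definitions 1.6 and 2.8]{Kol13}.
\item $X$ is \emph{$\Q$-factorial along} a subset $F$ if every $\Z$-divisor
has a positive multiple that is Cartier near $F$. By quasi-compactness this
can be checked at each point of $F$.
\item Let $\pi:X\to S$ be projective. A \emph{$\pi$-curve} is a
one-dimensional integral closed subscheme $C$ whose image is a point $s$.
Degrees on $C$ are taken over $k(s)$ unless stated otherwise. Using another
field over which $C$ is proper rescales them by a positive constant.
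\item $N^1(X/S)$ is the space of $\R$-Cartier divisors modulo those of degree
zero on all $\pi$-curves, and $\rho(X/S)$ is its dimension.
\end{itemize}

A proper surjection of integral excellent schemes satisfies the dimension
formula: the dimensions of source and target differ by the dimension of the
generic fibre. So for a surface $X$, the Stein factorisation $X\to T\to S$ of
$\pi$ is of one of three kinds.
\begin{enumerate}
\item[(0)] $T$ is the spectrum of a field.
\item[(1)] $T$ is regular of dimension one, and $X\to T$ is flat with
one-dimensional fibres.
\item[(2)] $T$ is a surface and $X\to T$ is birational.
\end{enumerate}
In each case $\rho(X/S)$ is finite. In case (0) this is
\cite[Ch.~IV, \S1, Proposition 4]{Kle66}. In case (1) the generic fibre is
normal and geometrically connected, hence geometrically irreducible. Thus all
but finitely many fibres are irreducible, and the closed fibres are
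numerically proportional by flatness. In case (2) there are finitely many
$\pi$-curves.

If $\rho(X/S)=1$, an $\R$-Cartier divisor that is positive on some
$\pi$-curve is $\pi$-ample. Indeed, it is a convex combination of
$\Q$-Cartier divisors with the same property, and for those ampleness depends
only on the numerical class.

\subsection{Intersection numbers and negativity lemma}

Every surface $X$ has a \emph{minimal resolution}: a projective birational
morphism $\mu:V\to X$ with $V$ regular and $K_V$ $\mu$-nef (\cite{Lip78},
\cite[Theorem 2.25]{Kol13}). The curves contracted by a projective birational
morphism from a regular surface to a surface have negative definite
intersection matrix (\cite[Theorem 10.1]{Kol13}).

Following Mumford \cite{Mum61}, for an $\R$-divisor $D$ on $X$ we let
$\mu^*D$ be the unique $\R$-divisor that has push-forward $D$ and degree zero
on all $\mu$-curves. For a $\pi$-curve $C$ with strict transform $C'$, we put
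$$D\cdot C:=\mu^*D\cdot C'=\mu^*D\cdot\mu^*C.$$
This has the following standard properties.
\begin{enumerate}
\item[(I1)] If $D$ is $\R$-Cartier near $C$, then $D\cdot C$ is the usual
degree.
\item[(I2)] If $D\geq0$ does not contain $C$, then $D\cdot C\geq0$, with
equality if and only if $C\cap\Supp D=\emptyset$.
\item[(I3)] If $f:X\to Y$ is a projective birational morphism of surfaces,
the $f$-curves have negative definite intersection matrix.
\item[(I4)] For such an $f$, let $D$ be an $\R$-divisor with $f_*D\geq0$ and
$D\cdot E\leq0$ for all $f$-curves $E$. Then $D\geq0$, and $\Supp D$ contains
every fibre of $f$ that it meets.
\end{enumerate}
Here (I4) follows from (I2) and (I3). The negative part of $D$ is exceptional
with non-negative square, so it vanishes; the second assertion holds because
the fibres are connected. Thus all four properties hold on regular surfaces.
In particular, for $D\geq0$ the divisor $\mu^*D$ is effective with support
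$\mu^{-1}(\Supp D)$, and the general case follows by pulling back to $V$. We
also get $C'^2\leq\mu^*C\cdot C'=C^2$.

\subsection{Duality and Riemann--Roch theorem}

A surface $X$ is Cohen--Macaulay with dualising sheaf $\omega_X$. For a
$\Z$-divisor $D$, the reflexive sheaf $\MO_X(D)$ is maximal Cohen--Macaulay.
Hence (\cite[Theorem 3.3.10]{BH93})
\begin{equation}\label{e-ext}
\mathcal Hom(\MO_X(D),\omega_X)=\MO_X(K_X-D),\qquad
\mathcal Ext^1(\MO_X(D),\omega_X)=0.
\end{equation}
Let $C$ be a $\pi$-curve over $s\in S$ and $\mathcal F$ a coherent
$\MO_C$-module. Duality for the closed immersion $C\to X$ (\cite{Har66})
gives
$\mathcal Ext^1_X(\mathcal F,\omega_X)\simeq\mathcal Hom_C(\mathcal F,\omega_C)$.
The sheaf $\omega_C$ is the usual dualising sheaf over $k(s)$, since a
dualising complex on $\Spec k(s)$ is a shift of $k(s)$. So Serre duality on
$C$ reads
\begin{equation}\label{e-dual}
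H^1(C,\mathcal F)^\vee\simeq H^0(C,\mathcal Ext^1_X(\mathcal F,\omega_X)).
\end{equation}
For an invertible sheaf $\mathcal L$ on $C$ we have
$\chi(\mathcal L)=\deg\mathcal L+\chi(\MO_C)$. If $X$ is regular, then
$(K_X+C)\cdot C=\deg\omega_C=-2\chi(\MO_C)$.

Finally, let $X$ be projective over a field, and let $M$ and $H$ be Cartier
divisors with $H$ ample. Then
\begin{equation}\label{e-rr}
h^0(X,M)\geq\tfrac12M\cdot(M-K_X)+\chi(\MO_V)
\qquad\text{if }M\cdot H>K_X\cdot H.
\end{equation}
This is the Riemann--Roch theorem for $\mu^*M$ on the regular surface $V$.
The term $h^2(V,\mu^*M)=h^0(V,K_V-\mu^*M)$ vanishes because
$(K_V-\mu^*M)\cdot\mu^*H<0$.

\section{Lifting sections from curves}

In this section, $\pi:X\to S$ is a projective morphism from a surface.

\subsection{A single curve}

For a $\pi$-curve $C$ and a $\Z$-divisor $D$, we define an $\MO_C$-module
$\MO_C(D)$ by the exact sequence
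\begin{equation}\label{e-seq}
0\to\MO_X(D-C)\to\MO_X(D)\to\MO_C(D)\to0.
\end{equation}
If $D$ is Cartier near $C$, it is the invertible sheaf $\MO_X(D)|_C$.

\begin{lem}\label{l-curve}
Assume that $X$ is $\Q$-factorial along $C$.
\begin{enumerate}
\item If $D\cdot C<0$, then $H^0(C,\MO_C(D))=0$.
\item If $D\cdot C>(K_X+C)\cdot C$, then $H^1(C,\MO_C(D))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $m>0$ with $mD$ Cartier near $C$. A section $\sigma$ of $\MO_C(D)$
is given by local sections $u_i$ of $\MO_X(D)$ whose differences lie in
$\MO_X(D-C)$. The $u_i$ are rational functions, and
$$u_i^m-u_j^m=(u_i-u_j)(u_i^{m-1}+\dots+u_j^{m-1})$$
lies in $\MO_X(mD-C)$. So the $u_i^m$ define a section of $\MO_C(mD)$. This
invertible sheaf has negative degree, so the section is zero. Hence each
$u_i^m$ vanishes along $C$ as a section of $\MO_X(mD)$. Then $u_i$ vanishes
along $C$ as a section of $\MO_X(D)$, that is, $\sigma=0$.

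(2) Applying $\mathcal Hom(-,\omega_X)$ to \eqref{e-seq} and using
\eqref{e-ext}, we obtain
$$\mathcal Ext^1_X(\MO_C(D),\omega_X)\simeq\MO_C(K_X+C-D).$$
This sheaf has no non-zero section by (1), and we conclude by \eqref{e-dual}.
\end{proof}

\subsection{Admissible configurations}

\begin{dfn}\label{d-adm}
A non-empty connected finite union $F$ of $\pi$-curves is \emph{admissible}
if $X$ is $\Q$-factorial along $F$ and every non-zero effective $\Z$-divisor
$G$ supported in $F$ has a component $E$ with $(K_X+G)\cdot E<0$.
\end{dfn}

\begin{prop}\label{p-lift}
Let $F$ be admissible, and let $L$ be a Cartier divisor of degree zero on
every component of $F$. Assume that $H^1(X,\MO_X(L-G))=0$ for some non-zero
effective $\Z$-divisor $G$ supported in $F$. Then $\MO_X(L)$ has a global
section with no zero on $F$.
\end{prop}

\begin{proof}
Choose $G$ minimal with these properties, and let $E$ be a component of $G$
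with $(K_X+G)\cdot E<0$. In the exact sequence
$$H^1(X,\MO_X(L-G))\to H^1(X,\MO_X(L-G+E))\to H^1(E,\MO_E(L-G+E)),$$
the last term vanishes by Lemma~\ref{l-curve}(2). So the middle term
vanishes, and minimality forces $G=E$. In particular, every section of
$\MO_E(L)$ lifts to $X$.

Now $(K_X+E)\cdot E<0$, so Lemma~\ref{l-curve}(2) gives $H^1(E,\MO_E)=0$.
Therefore $\chi(\MO_E(L))=\chi(\MO_E)>0$, and $\MO_X(L)$ has a section that
is not identically zero on $E$. On each component of $F$ this section
vanishes either everywhere or nowhere, since the degree is zero. As $F$ is
connected, it vanishes nowhere on $F$.
\end{proof}

\begin{cor}\label{c-descent}
Let $f:X\to Y$ be a projective birational morphism of surfaces, and let
$y\in Y$ be a point whose fibre $F=f^{-1}(y)$ is admissible.
\begin{enumerate}
\item A Cartier divisor $L$ on $X$ of degree zero on every component of $F$
is principal over a neighbourhood of $y$.
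\item $Y$ is $\Q$-factorial at $y$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $Y$ is affine and that $f$ is an isomorphism over
$Y\setminus\{y\}$. Since $f$ is closed, every neighbourhood of $F$ contains
the inverse image of a neighbourhood of $y$.

(1) By (I3), some $\Q$-divisor supported in $F$ has degree $-1$ on every
component of $F$. It is effective by (I4), and a positive multiple $G$ of it
is Cartier. Then $-G$ is ample on every fibre, hence ample. Serre vanishing
gives $H^1(X,\MO_X(L-nG))=0$ for $n\gg0$, and Proposition~\ref{p-lift}
applies.

(2) Let $D$ be a $\Z$-divisor on $Y$. By (I3), there is a $\Q$-divisor $D'$
with $f_*D'=D$ that has degree zero on every component of $F$. After
shrinking $Y$, some positive multiple $mD'$ is Cartier. By (1), after
shrinking again, $mD'$ is principal. Then so is $mD=f_*(mD')$.
\end{proof}

\section{Minimal model program}

We continue to let $\pi:X\to S$ be a projective morphism from a surface.

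\subsection{Contraction theorem}

\begin{thm}\label{t-contr}
Let $C$ be a $\pi$-curve along which $X$ is $\Q$-factorial. Assume that
$C^2<0$ and $(K_X+C)\cdot C<0$. Then there are a surface $Y$, projective over
$S$, and a projective birational $S$-morphism $f:X\to Y$ with the following
properties.
\begin{enumerate}
\item $f(C)$ is a point $y$, and $f$ induces
$X\setminus C\simeq Y\setminus\{y\}$.
\item $Y$ is $\Q$-factorial at $y$.
\item If $M$ is $\R$-Cartier and $M\cdot C=0$, then $f_*M$ is $\R$-Cartier
and $M=f^*f_*M$.
\item $\rho(Y/S)=\rho(X/S)-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The curve $C$ is admissible, since $(K_X+nC)\cdot C<0$ for all $n\geq1$.
Take a $\pi$-ample Cartier divisor $H$, and let $a\in\Q_{>0}$ be such that
$$L:=H+aC$$
has degree zero on $C$. Multiplying $H$ and $a$ by a large and divisible
integer, we may assume that $aC$ is Cartier, that $H$ is $\pi$-very ample,
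and that $R^1\pi_*\MO_X(H)=0$.

Over affine open subsets of $S$, the sections of $\MO_X(L)$ that come from
$\MO_X(H)$ have $C$ as their common zero set, and they embed its complement.
Over an affine neighbourhood of $\pi(C)$, Proposition~\ref{p-lift} with
$G=aC$ gives a section with no zero on $C$. So $L$ defines an $S$-morphism
$X\to\mathbb P(\pi_*\MO_X(L))$. It sends $C$ to a point, because
$L\cdot C=0$, and it maps $X\setminus C$ injectively into the complement of
that point.

Let $f:X\to Y$ be the first map in its Stein factorisation, and let
$y=f(C)$. Then $Y$ is integral, normal and projective over $S$. Over
$Y\setminus\{y\}$ the morphism $f$ is finite with $f_*\MO_X=\MO_Y$, hence an
isomorphism. This proves (1), and $\dim Y=2$ by the dimension formula.

Corollary~\ref{c-descent} gives (2), and it gives (3) for Cartier divisors.
Cartier divisors have integer degree on $C$, so any $M$ as in (3) is a real
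combination of Cartier divisors of degree zero on $C$. Thus (3) holds.
Finally, $f^*:N^1(Y/S)\to N^1(X/S)$ is injective, as one sees on strict
transforms of curves. By (3) its image is the hyperplane $C^\perp$, which
proves (4).
\end{proof}

\subsection{Mori fibre spaces}

The next result needs no assumption on the singularities.

\begin{thm}\label{t-mfs}
Let $\Delta$ be an effective $\R$-divisor such that $D:=K_X+\Delta$ is
$\R$-Cartier and not $\pi$-nef. Assume that
\begin{equation}\label{e-none}
C^2\geq0\quad\text{for every $\pi$-curve $C$ with }D\cdot C<0.
\end{equation}
Then $(X,\Delta)$ has a Mori fibre space over $S$.
\end{thm}

\begin{proof}
The proof has four steps.

\begin{step}\label{s-fibres}
\emph{Let $g:X\to Z$ be an $S$-morphism to a one-dimensional projective
$S$-scheme, with $g_*\MO_X=\MO_Z$. If $g$ contracts a curve $C$ with
$D\cdot C<0$, then all closed fibres of $g$ are irreducible, $\rho(X/Z)=1$,
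and $-D$ is $g$-ample.}

A closed fibre $g^*z$ is a connected effective Cartier divisor of degree zero
on each of its components. If it is reducible, all its components have
negative square by (I2). So by \eqref{e-none}, a fibre with a $D$-negative
component is irreducible. In particular, $D$ has negative degree on the fibre
containing $C$. By flatness, the degree over $k(z)$ of an $\R$-Cartier
divisor on $g^*z$ does not depend on $z$. Hence every closed fibre has a
$D$-negative component, and the assertions follow.
\end{step}

\begin{step}
\emph{We may assume that $S=\Spec k$ for the field $k=H^0(X,\MO_X)$, and
that $\rho(X/S)\geq2$.}

Let $X\to T\to S$ be the Stein factorisation. We have $\rho(T/S)=0$, and we
may replace $S$ by $T$. The case $\dim T=2$ is excluded by (I3) and
\eqref{e-none}. If $\dim T=1$, then $X\to T$ is a Mori fibre space by
Step~\ref{s-fibres}. It is also one if $\dim T=0$ and $\rho(X/T)=1$.
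\end{step}

From now on we use \eqref{e-none} in the following form, which results from
(I2):
\begin{equation}\label{e-nef}
\text{if }D\cdot C<0,\text{ then }M\cdot C\geq0
\text{ for every effective divisor }M.
\end{equation}

\begin{step}\label{s-rational}
\emph{There are a nef Cartier divisor $L$ and an ample Cartier divisor $H$
with $L\cdot H>0$, $L^2=0$ and $L\cdot K_X<0$, such that every curve $C$ with
$L\cdot C=0$ satisfies $D\cdot C<0$.}

Write $D$ as a real combination of ample Cartier divisors, and increase the
coefficients slightly to rational numbers. Clearing denominators, we get a
Cartier divisor $P=r(D+A)$ that is not nef, where $r>0$ and $A$ is an ample
$\R$-divisor. As $\rho(X/S)\geq2$, there is an ample Cartier divisor $H$ that
is not numerically proportional to $P$. Put
$$t:=\max\{s\geq0\mid H+sP\text{ is nef}\},\qquad L:=H+tP.$$
Then $0<t<\infty$, and $L$ is nef and not numerically trivial. So $L$ is
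positive on some curve. That curve lies in a member of $|nH|$ for $n\gg0$,
whence $L\cdot H>0$.

If $s>0$ and $(H+sP)\cdot C\leq0$, then $P\cdot C<0$, and so $D\cdot C<0$.
For $s=t$ this is the last assertion of the step. For $s>t$ some curve has
$(H+sP)\cdot C<0$, so by \eqref{e-nef} no positive multiple of $H+sP$ is
linearly equivalent to an effective divisor. In particular, for integers
$m>0$ the Cartier divisors
$$mH+(\lfloor mt\rfloor+1)P=mL+\epsilon_mP,\qquad
\epsilon_m:=\lfloor mt\rfloor+1-mt\in(0,1],$$
have no non-zero section. Since $L\cdot H>0$, the inequality \eqref{e-rr}
applies for $m\gg0$ and gives
\begin{equation}\label{e-bound}
0\geq m^2L^2+m\,(2\epsilon_m\,L\cdot P-L\cdot K_X)+O(1).
\end{equation}
As $L$ is nef we have $L^2\geq0$, and therefore $L^2=0$. It follows that
$tL\cdot P=-L\cdot H<0$, and hence
$$L\cdot K_X\leq L\cdot(K_X+\Delta+A)=\tfrac1r\,L\cdot P<0.$$
If $t$ were irrational, $\epsilon_m$ would tend to zero along a subsequence,
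contradicting \eqref{e-bound}. So $t$ is rational, and we replace $L$ by a
positive multiple that is Cartier.
\end{step}

\begin{step}
\emph{There is a Mori fibre space onto a curve.}

Let $N$ be a Cartier divisor with $L\cdot N=0$. By Step~\ref{s-rational} and
\eqref{e-rr},
\begin{equation}\label{e-grow}
h^0(X,mL+N)\geq-\tfrac m2\,L\cdot K_X+O(1)\longrightarrow\infty
\qquad(m\to\infty).
\end{equation}
First take $N=0$, and let $u\notin k$ be the quotient of two linearly
independent sections of some $\MO_X(mL)$. Its divisors of zeros and poles,
$F_0$ and $F_\infty$, are non-zero and have no common component. Each is
bounded above by a member of $|mL|$. For a curve $C$ with $L\cdot C=0$,
Step~\ref{s-rational} and \eqref{e-nef} give
\begin{equation}\label{e-vertical}
0\leq F_\infty\cdot C\leq mL\cdot C=0.
\end{equation}
This applies to the components of $F_0$, because $L$ is nef and $L^2=0$. By
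(I2), $F_0$ and $F_\infty$ are disjoint. As $X$ is normal, $u$ is then a
surjective morphism $X\to\mathbb P^1_k$ with $u^*\infty=F_\infty$.

Let $g:X\to Z$ be the first map in its Stein factorisation. By
\eqref{e-vertical}, $g$ contracts every curve with $L\cdot C=0$. Such curves
exist and are $D$-negative. By Step~\ref{s-fibres}, $-D$ is $g$-ample and
every contracted curve is a rational multiple of a fibre.

Since $\rho(Z/S)=1$, it remains to show that $\rho(X/S)=2$. Let $N$ be any
Cartier divisor with $L\cdot N=0$. For all $m\gg0$, the system $|mL+N|$ has a
member by \eqref{e-grow}. The components of this member have degree zero
against $L$, so it is the pull-back of a $\Q$-divisor on $Z$. Thus the class
of $mL+N$ lies in the line $g^*N^1(Z/S)$ for all $m\gg0$, and hence so does
the class of $N$. Such classes span the hyperplane
$L^\perp\subset N^1(X/S)$. Therefore $\rho(X/S)=2$.
\end{step}

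This completes the proof.
\end{proof}

\subsection{The $\Q$-factorial case}

If $0\leq\Delta\leq1$ and $C$ is a $\pi$-curve with $C^2<0$, then (I2) gives
\begin{equation}\label{e-boundary}
(K_X+C)\cdot C\leq(K_X+\Delta)\cdot C.
\end{equation}

\begin{thm}\label{t-qf}
The conclusion of Theorem~\ref{t-main} is true under {\rm (QF)}.
\end{thm}

\begin{proof}
We use induction on $\rho(X/S)$. Suppose that some $\pi$-curve $C$ has
$C^2<0$ and $(K_X+\Delta)\cdot C<0$. By \eqref{e-boundary},
Theorem~\ref{t-contr} provides a contraction $f:X\to Y$ of $C$. By (1) and
(2) of that theorem, $(Y,f_*\Delta)$ satisfies (QF), and by (4) the induction
hypothesis applies to it. If there is no such curve, then either $K_X+\Delta$
is $\pi$-nef or Theorem~\ref{t-mfs} gives a Mori fibre space.
\end{proof}

\subsection{The log canonical case}

A log canonical surface need not be $\Q$-factorial. However, the curves that
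we must contract avoid the points where $\Q$-factoriality fails.

\begin{prop}\label{p-lc}
Let $(X,\Delta)$ be log canonical, with $\Delta\geq0$. Let $C$ be a
$\pi$-curve with $C^2<0$ and $(K_X+\Delta)\cdot C<0$. Then $X$ is
$\Q$-factorial along $C$.
\end{prop}

\begin{proof}
On the minimal resolution $\mu:V\to X$, write
$$K_V+\Gamma=\mu^*(K_X+\Delta),\qquad\mu_*\Gamma=\Delta.$$
Since $K_V$ is $\mu$-nef, (I4) applies to $\Gamma$. Together with log
canonicity, this gives $0\leq\Gamma\leq1$.

Suppose that $X$ is not $\Q$-factorial at some $x\in C$. Then $\mu^{-1}(x)$
is a connected union of curves, and it is not admissible by
Corollary~\ref{c-descent}(2). So it supports a non-zero effective
$\Z$-divisor $G$ with
$$(G-\Gamma)\cdot E=(K_V+G)\cdot E\geq0$$
for every component $E$ of $G$. Write $\Gamma=\Gamma_1+\Gamma_2$, where
$\Gamma_1$ is supported in $\Supp G$ and $\Gamma_2$ shares no component with
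$G$. Then $G-\Gamma_1\geq0$ because $\Gamma\leq1$, and
$$(G-\Gamma_1)\cdot E\geq\Gamma_2\cdot E\geq0$$
for every component $E$ of $G$. Hence $(G-\Gamma_1)^2\geq0$, and (I3) gives
$\Gamma_1=G$. The same inequalities now show that $\Gamma_2$ is disjoint from
$G$. By (I4), the connected set $\mu^{-1}(x)$ lies in
$\Supp\Gamma=\Supp G\sqcup\Supp\Gamma_2$, so it equals $\Supp G$.

The strict transform $C'$ of $C$ therefore meets $G$, and it is not a
component of $\Gamma$. We compute degrees on $C'$ over the field
$H^0(C',\MO_{C'})$. Since $V$ is regular, $\Z$-divisors have integer degree.
Using $C^2<0$ and adjunction, we get
$$\Gamma\cdot C'\geq G\cdot C'\geq1,\qquad C'^2\leq-1,\qquad
(K_V+C')\cdot C'=-2\chi(\MO_{C'})\geq-2.$$
Thus $(K_V+\Gamma)\cdot C'\geq-2+1+1=0$, which contradicts
$(K_X+\Delta)\cdot C<0$.
\end{proof}

\begin{thm}\label{t-lc}
The conclusion of Theorem~\ref{t-main} is true under {\rm (LC)}.
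\end{thm}

\begin{proof}
We use the same induction as for Theorem~\ref{t-qf}. By
Theorem~\ref{t-mfs}, we may assume that some $\pi$-curve $C$ has $C^2<0$ and
$(K_X+\Delta)\cdot C<0$. Log canonicity implies $\Delta\leq1$. So
Proposition~\ref{p-lc} and \eqref{e-boundary} allow us to apply
Theorem~\ref{t-contr}, and we obtain a contraction $f:X\to Y$ of $C$.

It remains to check that $(Y,f_*\Delta)$ is log canonical. Put
$b:=((K_X+\Delta)\cdot C)/C^2>0$. The divisor $K_X+\Delta-bC$ is $\R$-Cartier
and has degree zero on $C$. By Theorem~\ref{t-contr}(3), $K_Y+f_*\Delta$ is
$\R$-Cartier and
$$K_X+\Delta=f^*(K_Y+f_*\Delta)+bC.$$
As $bC$ is effective, the discrepancies of $(Y,f_*\Delta)$ are at least those
of $(X,\Delta)$. Hence $(Y,f_*\Delta)$ is log canonical.
\end{proof}

\begin{thebibliography}{Mum61}

\bibitem[Ale94]{Ale94} V.~Alexeev, \emph{Boundedness and $K^2$ for log
surfaces}, Internat. J. Math. \textbf{5} (1994), 779--810.

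\bibitem[Art62]{Art62} M.~Artin, \emph{Some numerical criteria for
contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84}
(1962), 485--496.

\bibitem[BCZ18]{BCZ18} C.~Birkar, Y.~Chen, L.~Zhang, \emph{Iitaka $C_{n,m}$
conjecture for $3$-folds over finite fields}, Nagoya Math. J. \textbf{229}
(2018), 21--51.

\bibitem[BH93]{BH93} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings},
Cambridge Stud. Adv. Math. \textbf{39}, Cambridge Univ. Press, 1993.

\bibitem[Fuj12]{Fuj12} O.~Fujino, \emph{Minimal model theory for log
surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

\bibitem[Fuj16]{Fuj16} O.~Fujino, \emph{On log canonical rational
singularities}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{92} (2016);
arXiv:1503.01217.

\bibitem[Fuj21]{Fuj21} O.~Fujino, \emph{On minimal model theory for algebraic
log surfaces}, Taiwanese J. Math. \textbf{25} (2021); arXiv:2004.00246.

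\bibitem[FM25]{FM25} O.~Fujino, N.~Moriyama, \emph{On a vanishing theorem for
surfaces}, arXiv:2511.19783.

\bibitem[FT12]{FT12} O.~Fujino, H.~Tanaka, \emph{On log surfaces}, Proc.
Japan Acad. Ser. A Math. Sci. \textbf{88} (2012), 109--114.

\bibitem[Har66]{Har66} R.~Hartshorne, \emph{Residues and duality}, Lecture
Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts
in Math. \textbf{52}, Springer, 1977.

\bibitem[Kle66]{Kle66} S.~L.~Kleiman, \emph{Toward a numerical theory of
ampleness}, Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model
program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[KK]{KK} J.~Koll\'ar, S.~Kov\'acs, \emph{Birational geometry of log
surfaces}, unpublished preprint.

\bibitem[Lip69]{Lip69} J.~Lipman, \emph{Rational singularities, with
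applications to algebraic surfaces and unique factorization}, Publ. Math.
IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Lip78]{Lip78} J.~Lipman, \emph{Desingularization of two-dimensional
schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[Mum61]{Mum61} D.~Mumford, \emph{The topology of normal singularities
of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES
\textbf{9} (1961), 5--22.

\bibitem[Rei97]{Rei97} M.~Reid, \emph{Chapters on algebraic surfaces}, in:
Complex algebraic geometry, IAS/Park City Math. Ser. \textbf{3}, Amer. Math.
Soc., 1997, 3--159.

\bibitem[Sak85]{Sak85} F.~Sakai, \emph{The structure of normal surfaces},
Duke Math. J. \textbf{52} (1985), 627--648.

\bibitem[Sch00]{Sch00} S.~Schr\"oer, \emph{On contractible curves on normal
surfaces}, J. Reine Angew. Math. \textbf{524} (2000), 1--15.

\bibitem[Tan14]{Tan14} H.~Tanaka, \emph{Minimal models and abundance for
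positive characteristic log surfaces}, Nagoya Math. J. \textbf{216} (2014),
1--70.

\bibitem[Tan18]{Tan18} H.~Tanaka, \emph{Minimal model program for excellent
surfaces}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 345--376;
arXiv:1608.07676.

\end{thebibliography}

\end{document}
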